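\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Hilbert--Burch and Serre theorems\\ for finite algebras in codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C. B\"ohning proved that a perfect module of codimension $2$ is a ring if the maximal minors of its presentation matrix, with the first row erased, generate an ideal of depth at least $4$. We parametrize the algebras beyond this range, over any Noetherian ring.

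Birational algebras, Gorenstein or not, are given by a Hilbert--Burch theorem in which the ring condition is a divisibility of minors. Gorenstein algebras of every degree are obtained from solutions of one bilinear equation $\sum x_i\wedge\omega_i=0$ between $1$-forms and $2$-forms, and we determine when two solutions give the same algebra. Associativity follows from the equation in degree at most $2$, but not in degree $3$. As a consequence, Gorenstein algebras of degree at most $2$ move in linear systems. Over a projective base the parametrization extends Serre's construction from closed embeddings to finite morphisms, with the same obstruction.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and statement of results}

Subschemes of codimension $2$ are governed by two classical theorems. The Hilbert--Burch theorem writes a perfect ideal as an ideal of maximal minors, and Serre's construction [Se] writes a subcanonical subscheme as the zero locus of a section of a rank $2$ bundle. Both are parametrizations: one can vary a column of the matrix, or the section, in a linear space and get new subschemes. This article proves theorems of the same kind when the quotient ring $A/J$ is replaced by a finite $A$-algebra $R$. Geometrically, one passes from embeddings to finite maps, such as the canonical map of a surface to $\mathbb{P}^4$.

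The new difficulty is that a module with a resolution of the right shape need not be a ring. Let $\varphi$ be a presentation matrix of $R$ with $n$ rows, the first of which belongs to the intended identity. Let $\varphi'$ consist of the other rows, and let $I'$ be its ideal of maximal minors. In codimension $1$ the birational case is well understood by work of Catanese [Cat], Mond and Pellikaan [M-P], and de Jong and van Straten [dJ-vS]; see also [K-U]. There $R$ is a ring exactly when the rank condition $I_{n-1}(\varphi)=I'$ holds. If $I'$ is generically a complete intersection, this says that $\det\varphi$ lies in the symbolic square of $I'$, so the hypersurfaces in question form a linear system. In higher codimension, Eisenbud and Ulrich [E-U] studied when the double dual of $R$ over $A/\mathrm{Ann}\,R$ is a ring, and obtained sufficient conditions on minors.

In codimension $2$, Grassi [Gra] showed that Gorenstein algebras over Cohen--Macaulay local domains containing $\frac12$ have symmetric resolutions. He also gave necessary and sufficient conditions for a ring structure, which are described in [B\"o] as tautological. B\"ohning [B\"o, theorems 1.1 and 2.4] removed the domain hypothesis and proved that the ring structure is automatic if
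\begin{equation}\tag{$\heartsuit$}
\depth I'\ge 4 .
\end{equation}
For a surface mapping to $\mathbb{P}^4$, this excludes double curves as well as maps of degree greater than $1$. Symmetric resolutions in odd codimension were later constructed by Stenger [St], for modules already known to be rings.

Section 1 treats birational algebras, that is $\depth I'\ge3$, with no Gorenstein hypothesis. We start from $\varphi'$ and a matrix $\psi$ of syzygies of $\varphi'$, and regard minors as exterior forms. Theorem \ref{HB} says that the \emph{maximal} minors of $\psi$ are always divisible by those of $\varphi'$, the quotient being the missing first row, and that $R$ is a ring if and only if the \emph{submaximal} minors are divisible too. For $n=1$ this is the Hilbert--Burch theorem, and under $(\heartsuit)$ there is nothing to check.

Section 2 contains the main result, theorem \ref{main}. Take $n$ linear forms $x_i$ and $n$ alternating $2$-forms $\omega_i$ on a module of rank $2n$, with $\omega_0$ nondegenerate, such that
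\[
x_0\wedge\omega_0+x_1\wedge\omega_1+\dots+x_{n-1}\wedge\omega_{n-1}=0 .
\]
Suppose that the matrix $\varphi$ with rows $x_i$ drops rank in codimension $2$. Then this equation alone produces the symmetric resolution of $R=\coker\varphi$, a commutative unital multiplication, and a compatible duality. Every Gorenstein algebra of codimension $2$ arises in this way, and we classify the solutions that give it. The multiplication is associative if $R$ has degree at most $2$ over its image. In higher degree associativity remains a separate condition, to be imposed at the generic points only.

In section 3 we fix $\varphi'$ and $\omega_0$. The equation becomes the linear condition
\[
x_0\wedge\omega_0\in(x_1,\dots,x_{n-1})
\]
on the first row, so that the algebras form linear systems (theorem \ref{linear}). From this point of view $(\heartsuit)$ is precisely the hypothesis of Saito's de Rham lemma for $3$-forms. Theorem \ref{cramer} gives explicit first rows that yield algebras with no condition on $I'$. Theorem \ref{serre} globalizes the parametrization. The only obstruction is the class in $H^2$ that is familiar for embeddings (see the introduction of [E-P-W]).

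Section 4 shows that three natural simplifications are false. The rank condition does not suffice in codimension $2$. In degree $3$ a solution of the equation may define a module that has no Gorenstein algebra structure at all. Finally, for $n\ge3$ there is no parametrization by free parameters.

Three ideas are borrowed. Extension across a small closed set is the method of [B\"o]. The use of products on a resolution to obtain its self-duality goes back to Buchsbaum and Eisenbud [B-E] and was adapted to algebras in [St]. The middle term of the resolution is built as in [Se].

\section{The ring structure as a divisibility of minors}

Throughout, $A$ is a commutative Noetherian ring. The depth of an ideal is its grade, and the unit ideal has infinite depth. A finite module $R$ is called \emph{perfect of codimension $2$} if $\projdim R\le2\le\depth\mathrm{Ann}\,R$. Its associated primes are then the primes $\fp$ in its support with $\depth A_\fp=2$.

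Let $V=A^n$ have basis $e_0,\dots,e_{n-1}$, and let $W$ be a finite projective module. For a map $\varphi:W\to V$ we use the following notation:
\begin{quote}
\begin{tabular}{|l}
$x_0,\dots,x_{n-1}\in W^\vee$ are the rows of $\varphi$, so $\varphi w=\sum x_i(w)e_i$,\\
$R=\coker\varphi$, with projection $p:V\to R$ and generators $r_i=p(e_i)$,\\
$\varphi'$ has rows $x_1,\dots,x_{n-1}$, and $\xi=x_1\wedge\dots\wedge x_{n-1}$,\\
$I=I_n(\varphi)\ \subset\ I'=I_{n-1}(\varphi')\ \subset\ I''=I_{n-2}(\varphi')$.
\end{tabular}
\end{quote}
Minors of size $\le0$ generate $A$. Elements of $\Lambda^qW^\vee$ are viewed as alternating forms on $W$ and called $q$-forms.

Let $R$ be perfect of codimension $2$. We say that $R$ has \emph{degree at most $d$} if, at every associated prime, it is generated by $r_0$ and $d-1$ further elements. It is \emph{birational} if it has degree at most $1$. Thus $R$ is birational if and only if $\depth I'\ge3$, and has degree at most $2$ if and only if $\depth I''\ge3$.

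For a matrix $\psi$ with columns $y_1,\dots,y_m\in A^{n+m}$, define an $n$-form $\Delta$ and $(n+1)$-forms $\Delta_j$ on $A^{n+m}$ by
\begin{align*}
\Delta&=\det(-,\dots,-,y_1,\dots,y_m),\\
\Delta_j&=(-1)^{j-1}\det(-,\dots,-,y_1,\dots,\widehat{y_j},\dots,y_m).
\end{align*}
Their coefficients are the maximal and the submaximal minors of $\psi$.

\begin{theorem}\label{HB}
Let $n,m\ge1$ and $W=A^{n+m}$. Let $\varphi':W\to A^{n-1}$ and $\psi:A^m\to W$ satisfy
\[
\varphi'\psi=0,\qquad \depth I'\ge3,\qquad \depth I_m(\psi)\ge2 .
\]
\begin{itemize}
\item[(a)] There is a row $x_0$, unique modulo the rows of $\varphi'$, with $\Delta=\xi\wedge x_0$. With this first row,
\[
0\longrightarrow A^m\xrightarrow{\ \psi\ }W\xrightarrow{\ \varphi\ }V\longrightarrow R\longrightarrow0
\]
is exact, and $R$ is birational and perfect of codimension $2$. Every free resolution of length $2$ of such a module arises in this way, after a column of $\psi$ is multiplied by a unit.
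\item[(b)] $R$ is an $A$-algebra with identity $r_0$ if and only if
\begin{equation}\label{div}
\Delta_j\in\xi\wedge\Lambda^2W^\vee\qquad(j=1,\dots,m).
\end{equation}
The algebra structure is then unique and commutative. It suffices to check \eqref{div} at the primes $\fp\supset I'$ with $\depth A_\fp=3$.
\item[(c)] Fix $\varphi'$ and $y_2,\dots,y_m$, and suppose that some $y_1$ gives an algebra. Then the columns $y_1$ that give algebras are exactly those elements of a certain submodule of $\ker\varphi'$ for which $\depth I_m(\psi)\ge2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{koszul}
Under $(\heartsuit)$ there are no primes to check in (b), and we recover the ring structure of [B\"o, theorem 1.1]. In general \eqref{div} implies $I_{m-1}(\psi)\subset I'$. For $n=m=2$, the isomorphism $\Lambda^3W^\vee\cong W$ turns \eqref{div} into the statement that both columns of $\psi$ are combinations of Koszul relations on the four entries of $\varphi'$.
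\end{remark}

The proof needs some preparation. Write $D(J)=\mathrm{Spec}\,A\setminus V(J)$. We use the following two facts.
\begin{itemize}
\item[(H)] If $\depth J\ge2$, sections of a finite projective module over $D(J)$ extend uniquely to $\mathrm{Spec}\,A$. As taking sections is left exact, a sequence $0\to P_2\to P_1\to P_0$ of finite projective modules that is an exact complex on $D(J)$ is an exact complex.
\item[(S)] (Saito [Sa].) If $q<\depth I'$, every $q$-form $\gamma$ with $\xi\wedge\gamma=0$ lies in the ideal $(x_1,\dots,x_{n-1})$ of the exterior algebra.
\end{itemize}
Saito states (S) for free modules; the projective case follows by localization. Part (a) of the next lemma is Cartan's lemma.

\begin{lemma}\label{cartan}
Suppose $\depth I\ge2$.
\begin{itemize}
\item[(a)] If $\mu_i\in W^\vee$ and $\sum x_i\wedge\mu_i=0$, then $\mu_i=\sum_jc_{ij}x_j$ for a unique matrix $(c_{ij})$, and this matrix is symmetric.
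\item[(b)] A $q$-form on $W$ that vanishes whenever one argument lies in $\ker\varphi$ is the pullback $\varphi^*\gamma$ of a unique $q$-form $\gamma$ on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Locally on $D(I)$ the $x_i$ are part of a basis of $W^\vee$, and both assertions follow by comparing coefficients. The local solutions glue by uniqueness and extend by (H).
\end{proof}

A \emph{product} on $R$ will mean a commutative $A$-bilinear multiplication with identity $r_0$, not necessarily associative. A \emph{lift} of it is a commutative bilinear multiplication on $V$ with identity $e_0$ for which $p$ is multiplicative. Lifts exist because $V$ is free. Given endomorphisms $T_0=\mathrm{id},T_1,\dots,T_{n-1}$ of $W$, put
\[
\tau(v,w)=\sum_{i=0}^{n-1}\bigl(x_i(v)\,T_iw-x_i(w)\,T_iv\bigr).
\]

\begin{lemma}\label{leibniz}
Suppose $\depth I\ge2$. If $\varphi\tau=0$, there is a unique bilinear multiplication on $V$ with $e_i\cdot\varphi w=\varphi T_iw$, and it is a lift of a product on $R$. Every lift of a product arises in this way.
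\end{lemma}

\begin{proof}
The equation $\varphi\tau=0$ says that $\sum_ix_i\wedge(x_kT_i)=0$ for each $k$. By lemma \ref{cartan}(a), $x_kT_i=\sum_jc^k_{ij}x_j$ with unique coefficients, and $c^k_{ij}=c^k_{ji}$. Put $e_i\cdot e_j=\sum_kc^k_{ij}e_k$. Then $e_i\cdot\varphi w=\varphi T_iw$, so $\im\varphi$ is an ideal. Since $T_0=\mathrm{id}$, the element $e_0$ is the identity.

Conversely, given a lift, such $T_i$ exist because $W$ is projective. Then $\varphi\tau(v,w)=\varphi v\cdot\varphi w-\varphi w\cdot\varphi v=0$.
\end{proof}

\begin{lemma}\label{assoc}
Let $R$ be perfect of codimension $2$.
\begin{itemize}
\item[(a)] A product on $R$ is associative if it is so at those associated primes of $R$ that contain $I''$. In degree at most $2$ every product is associative.
\item[(b)] If $R$ is birational, it has at most one algebra structure with identity $r_0$. Such a structure is commutative, and every $A$-isomorphism $R\to\Ext^2_A(R,A)$ is $R$-linear.
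\end{itemize}
\end{lemma}

\begin{proof}
Identities in $R$ can be checked at the associated primes $\fp$. If $\fp\not\supset I''$, then $R_\fp$ is spanned by $r_0$ and one more element $t$. The associator is trilinear, vanishes when an argument is $r_0$, and vanishes on $(t,t,t)$ by commutativity. This proves (a). In (b), $R_\fp=A_\fp r_0$, and all assertions are clear at $\fp$.
\end{proof}

\begin{proof}[Proof of theorem \ref{HB}]
For $\mu\in W^\vee$, expanding the identity $\mu\wedge\det=0$ gives
\begin{equation}\label{laplace}
\Delta\wedge\mu=\sum_j\mu(y_j)\,\Delta_j .
\end{equation}
Hence $x_i\wedge\Delta=0$ for $i\ge1$. The same expansion with $m-1$ columns gives $x_i\wedge\Delta_j=0$ for $i\ge1$.

Let $Q$ be the quotient of $W^\vee$ by the span of $x_1,\dots,x_{n-1}$. On $D(I')$, multiplication by $\xi$ identifies $\Lambda^qQ$ with the $(n-1+q)$-forms annihilated by $x_1,\dots,x_{n-1}$. So $\Delta$ and $\Delta_j$ define sections $\delta$ of $Q$ and $\delta_j$ of $\Lambda^2Q$ over $D(I')$. Each of these forms is divisible by $\xi$ if and only if its section extends to $\mathrm{Spec}\,A$.

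By lemma \ref{cartan}(a), applied to $\varphi'$, we have exact sequences
\begin{gather*}
0\to A^{n-1}\to W^\vee\to Q\to0,\\
0\to\Sigma\to (W^\vee)^{n-1}\to\Lambda^2W^\vee\to\Lambda^2Q\to0,
\end{gather*}
where $\Sigma$ is the free module of symmetric matrices of size $n-1$. Since $H^i_{I'}(A)=0$ for $i\le2$, they give
\begin{equation}\label{loccoh}
H^0_{I'}(Q)=H^1_{I'}(Q)=0,\qquad H^1_{I'}(\Lambda^2Q)\subset H^3_{I'}(\Sigma).
\end{equation}

(a) By \eqref{loccoh}, $\delta$ extends uniquely, which gives $x_0$. Comparing coefficients in $\Delta=\xi\wedge x_0$ shows that $I=I_m(\psi)$. Taking $\mu=x_0$ in \eqref{laplace} gives $\sum x_0(y_j)\Delta_j=0$. The $\Delta_j$ are linearly independent on $D(I)$, so $\varphi\psi=0$. On $D(I)$ the map $\varphi$ is onto, $\psi$ is locally split injective, and the ranks add up. The complex is therefore exact there, and everywhere by (H).

Conversely, a given resolution is locally split exact on $D(I)$. There $\Delta$ and $\xi\wedge x_0$ generate the same line bundle $\varphi^*\Lambda^nV^\vee$. By (H) their ratio is a unit of $A$.

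(b) By lemmas \ref{leibniz} and \ref{assoc}, $R$ is an algebra with identity $r_0$ if and only if the $T_i$ can be chosen so that $\tau$ takes values in $\ker\varphi=\im\psi$. This means $\tau=\sum_j\Omega_j\,y_j$ for some $2$-forms $\Omega_j$, that is,
\[
x_0\wedge\mu+\sum_{i\ge1}x_i\wedge(\mu T_i)=\sum_j\mu(y_j)\,\Omega_j
\]
for all $\mu$ in a basis of $W^\vee$. The forms $\mu T_i$ with $i\ge1$ can be chosen freely. So the condition on the $\Omega_j$ is that $x_0\wedge\mu-\sum\mu(y_j)\Omega_j$ lie in $(x_1,\dots,x_{n-1})$. By (S) with $q=2$ and by \eqref{laplace}, this is equivalent to
\[
\sum_j\mu(y_j)\,(\Delta_j-\xi\wedge\Omega_j)=0\qquad\text{for all }\mu .
\]
As $\psi$ is injective, this says that $\Delta_j=\xi\wedge\Omega_j$ for all $j$. Uniqueness and commutativity are lemma \ref{assoc}(b).

By \eqref{loccoh}, the obstruction to extending $\delta_j$ is an element $h$ of $H^3_{I'}(\Sigma)$, and it commutes with localization. If $h\ne0$, let $\fp\supset I'$ be a prime minimal over its annihilator. Since the lower local cohomology vanishes, $h$ gives a nonzero element of $H^0_\fp(H^3_{I'}(\Sigma_\fp))=H^3_\fp(\Sigma_\fp)$. Thus $\depth A_\fp=3$, and \eqref{div} fails at $\fp$.

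(c) The form $\Delta_1$ does not involve $y_1$, so it is divisible by $\xi$ by assumption. The forms $\Delta_2,\dots,\Delta_m$ are linear in $y_1$.
\end{proof}

\section{The Gorenstein condition as one bilinear equation}

\begin{definition}
Let $R$ be perfect of codimension $2$ with a product, and let $m_r$ be multiplication by $r$. An \emph{orientation} is an $A$-isomorphism $u:R\to\Ext^2_A(R,A)$ such that $u\circ m_r=\Ext^2_A(m_r,A)\circ u$ for all $r$. If the product is associative and has an orientation, $R$ is a \emph{Gorenstein algebra of codimension $2$}.
\end{definition}

For $R\neq0$ over a Cohen--Macaulay local ring this is the notion used in [B\"o].

Let $W$ be projective of rank $2n$, with a $2$-form $\omega_0$ that is \emph{nondegenerate}, meaning that it induces an isomorphism $W\cong W^\vee$. For $\varphi:W\to V$ define $\psi:V^\vee\to W$ by
\[
\omega_0(w,\psi\lambda)=\lambda(\varphi w)\qquad(w\in W,\ \lambda\in V^\vee).
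\]
In a symplectic basis, which exists when $A$ is local, $\varphi=(\alpha\ \beta)$ and $\psi=\binom{-\beta^t}{\alpha^t}$. If $\varphi\psi=0$ and $\depth I\ge2$, then
\begin{equation}\label{res}
0\longrightarrow V^\vee\xrightarrow{\ \psi\ }W\xrightarrow{\ \varphi\ }V\xrightarrow{\ p\ }R\longrightarrow0
\end{equation}
is exact by (H), and we call it a \emph{symmetric resolution}. Since $\psi^\vee(\omega_0(w,-))=\varphi w$, the identity of $V$ induces an isomorphism $R\to\coker\psi^\vee=\Ext^2_A(R,A)$. We call it the \emph{duality} of the resolution.

\begin{definition}
A \emph{datum of size $n$} consists of a projective module $W$ of rank $2n$, linear forms $x_0,\dots,x_{n-1}$ and $2$-forms $\omega_0,\dots,\omega_{n-1}$ on $W$, such that $\omega_0$ is nondegenerate, $\depth I\ge2$, and
\begin{equation}\tag{$\star$}
\sum_{i=0}^{n-1}x_i\wedge\omega_i=0 .
\end{equation}
\end{definition}

Note that $\varphi\psi=0$ is not assumed.

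\begin{theorem}\label{main}
Let $A$ be any Noetherian ring.
\begin{itemize}
\item[(a)] For every datum, \eqref{res} is a symmetric resolution. The formula
\begin{equation}\label{mult}
\omega_i(w,\psi\lambda)=\lambda(e_i\cdot\varphi w)
\end{equation}
determines a multiplication on $V$. It lifts a product on $R$, and the duality of the resolution is an orientation of this product.
\item[(b)] Every perfect module of codimension $2$ with a product, an orientation $u$ and generators $r_0=1,r_1,\dots,r_{n-1}$ arises from a datum. In particular, every Gorenstein algebra of codimension $2$ does. Any symmetric resolution on these generators with duality $u$ can be completed to such a datum.
\item[(c)] Two data give the same module, product, orientation and generators, up to isomorphism, if and only if they differ by an isomorphism of the modules $W$ and a substitution
\begin{equation}\label{subst}
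\omega_i\longmapsto\omega_i+\sum_{j\ge1}x_j\wedge b_{ij}\quad(i\ge1),\qquad b_{ij}=b_{ji}\in W^\vee .
\end{equation}
\item[(d)] If $\depth I''\ge3$, the product is associative, so $R$ is a Gorenstein algebra. In general, define $T_i$ by $\omega_i(v,w)=\omega_0(T_iv,w)$. The product is associative if and only if
\[
\varphi\,(T_iT_j-T_jT_i)\in\varphi\,\Hom(V,W)\,\varphi\qquad\text{for all }i,j
\]
at the finitely many primes $\fp\supset I''$ with $\depth A_\fp=2$.
\end{itemize}
\end{theorem}

Over a local ring we may take $W=A^{2n}$ with the standard form $\omega_0$. Oriented Gorenstein algebras of degree at most $2$ with $n$ chosen generators then correspond bijectively to the solutions of $(\star)$ with $\depth I\ge2$ and $\depth I''\ge3$, modulo $\mathrm{Sp}_{2n}(A)$ and \eqref{subst}.

The following lemma will also be used in section 3. In the situation of (b), call a projective resolution of the shape \eqref{res}, with no form on $W$ given, \emph{adapted} if the natural map $V\to\coker\psi^\vee=\Ext^2_A(R,A)$ equals $up$.

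\begin{lemma}\label{adapted}
An adapted resolution exists. It is unique up to an isomorphism of $W$ compatible with $\varphi$ and $\psi$, and $W$ has rank $2n$. Given any lift of the product:
\begin{itemize}
\item[(i)] there are $2$-forms $\omega_i$ satisfying \eqref{mult}, each unique modulo $\varphi^*\Lambda^2V^\vee$;
\item[(ii)] for any such forms, $\omega_0$ is nondegenerate and $\sum x_i\wedge\omega_i\in\varphi^*\Lambda^3V^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=\ker p$. Extensions $0\to V^\vee\to W\to K\to0$ are classified by their connecting maps $V\to\Ext^1_A(K,A)=\Ext^2_A(R,A)$. Take the extension belonging to $up$. As $up$ is onto, $\Ext^1_A(W,A)=0$. Also $\projdim W\le1$, so $W$ is projective. Its rank is $2n$ because $K=V$ at all minimal primes of $A$. This proves existence and uniqueness. Since $u$ is injective, $\im\psi^\vee=\ker(up)=\im\varphi$.

(i) Let $C_i$ be multiplication by $e_i$ on $V$. Extend it to a chain map, so that $\varphi T_i=C_i\varphi$ and $T_i\psi=\psi D_i$, taking the identity for $i=0$. The map $D_i^\vee$ induces $\Ext^2_A(m_{r_i},A)$. As $u$ is an orientation, $upD_i^\vee=upC_i$. Hence $C_i-D_i^\vee=\psi^\vee h_i^\vee$ for some $h_i:W\to V^\vee$, with $h_0=0$. After replacing $T_i$ by $T_i+\psi h_i$, we have
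\[
\varphi T_i=C_i\varphi,\qquad T_i\psi=\psi C_i^\vee .
\]
Commutativity gives $\varphi\tau=0$, so $\tau=\psi\Omega$ for an alternating map $\Omega:W\times W\to V^\vee$. From the definition of $\tau$ we get $\Omega(w,\psi\lambda)=\sum_jx_j(w)\,C_j^\vee\lambda$. Put $\omega_i(v,w)=\Omega(v,w)(e_i)$. Then
\[
\omega_i(w,\psi\lambda)=\sum_jx_j(w)\,\lambda(e_j\cdot e_i)=\lambda(e_i\cdot\varphi w).
\]
The uniqueness statement is lemma \ref{cartan}(b).

(ii) Let $f:W\to W^\vee$ send $w$ to $\omega_0(w,-)$. By \eqref{mult}, $\psi^\vee f=\varphi$ and $f\psi=-\varphi^\vee$. The dual sequence $0\to V^\vee\to W^\vee\to\im\psi^\vee\to0$ is exact by (H), and $\im\psi^\vee=K$. So $f$ is an isomorphism by the five lemma. Finally,
\[
\Bigl(\sum x_i\wedge\omega_i\Bigr)(v,w,\psi\lambda)=\lambda(\varphi v\cdot\varphi w)-\lambda(\varphi w\cdot\varphi v)=0,
\]
and lemma \ref{cartan}(b) applies.
\end{proof}

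\begin{proof}[Proof of theorem \ref{main}]
(a) Work locally on $D(I)$, and choose $w_0$ with $\varphi w_0=e_0$. For $v,w\in\ker\varphi$, evaluating $(\star)$ on $(w_0,v,w)$ gives $\omega_0(v,w)=0$. Thus $\ker\varphi$ is an isotropic summand of rank $n$. It therefore equals its orthogonal, which is $\im\psi$. By (H), \eqref{res} is an exact complex over $A$.

Define $T_i$ as in (d). Then $T_0=\mathrm{id}$ and $\omega_0(T_iv,w)=\omega_0(v,T_iw)$. Also $\omega_i(w,\psi\lambda)=\lambda(\varphi T_iw)$. Evaluating $(\star)$ on $(v,w,\psi\lambda)$ therefore gives $\lambda(\varphi\tau(v,w))=0$. Lemma \ref{leibniz} now yields the multiplication \eqref{mult} and the product.

Let $C_i$ be multiplication by $e_i$. Then
\[
\omega_0(w,T_i\psi\lambda)=\lambda(C_i\varphi w)=\omega_0(w,\psi C_i^\vee\lambda),
\]
so $(C_i^\vee,T_i,C_i)$ is a chain map lifting $m_{r_i}$. Hence $\Ext^2_A(m_{r_i},A)$ is induced by $C_i^{\vee\vee}=C_i$. This says that the duality is an orientation.

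(b) Choose an adapted resolution, a lift, and forms $\omega_i$ as in lemma \ref{adapted}. A given symmetric resolution with duality $u$ is adapted, and its form $\omega_0$ satisfies \eqref{mult}, so we may use these. By part (ii) of the lemma,
\[
\sum_i x_i\wedge\omega_i=\sum_{i<j<k}\theta_{ijk}\,x_i\wedge x_j\wedge x_k,\qquad\theta_{ijk}\in A .
\]
For each $i<j<k$, subtract $\theta_{ijk}\,x_i\wedge x_j$ from $\omega_k$. This preserves \eqref{mult} and $\omega_0$, and it achieves $(\star)$.

(c) The substitution \eqref{subst} preserves $(\star)$ because $b$ is symmetric. It does not change the resolution. By \eqref{mult}, it changes $e_i\cdot e_j$ by $\psi^\vee b_{ij}\in\im\varphi$. So the product is unchanged too.

Conversely, suppose that two data, with forms $\omega_i$ and $\omega_i'$, give the same result. Both resolutions are adapted, so we may assume that $W$, $\varphi$ and $\psi$ agree. By lemma \ref{cartan}(b), $\omega_0'-\omega_0=\varphi^*\gamma$. As $\gamma$ is alternating, we can write $\gamma(a,b)=(hb)(a)-(ha)(b)$ with $h:V\to V^\vee$. The automorphism $g=\mathrm{id}+\psi h\varphi$ satisfies
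\[
\varphi g=\varphi,\qquad g\psi=\psi,\qquad g^*\omega_0=\omega_0' .
\]
So we may assume $\omega_0=\omega_0'$.

For $i,j\ge1$, the two values of $e_i\cdot e_j$ differ by an element of $\im\varphi=\im\psi^\vee$. After a substitution \eqref{subst} they agree. Then $\omega_i'-\omega_i=\varphi^*\gamma_i$, with $\sum_{i\ge1}e_i^\vee\wedge\gamma_i=0$ in $\Lambda^3V^\vee$. Comparing monomials, the solutions of this equation are spanned by those whose only nonzero components are either
\[
\gamma_i=e_i^\vee\wedge e_k^\vee
\qquad\text{or}\qquad
\gamma_i=e_j^\vee\wedge e_k^\vee,\ \ \gamma_j=e_i^\vee\wedge e_k^\vee\quad(i\ne j),
\]
where $i,j\ge1$. Both kinds are substitutions \eqref{subst}.

(d) A commutative product is associative if and only if its multiplication operators commute. This means that each commutator $C_iC_j-C_jC_i$ has the form $\varphi h$ with $h:V\to W$. We have $(C_iC_j-C_jC_i)\varphi=\varphi(T_iT_j-T_jT_i)$, and an endomorphism of $V$ is determined by its composite with $\varphi$. Now apply lemma \ref{assoc}(a).
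\end{proof}

\begin{theorem}[theorem \ref{main} bis]
Let $S=S_0\oplus S_1\oplus\cdots$ be Noetherian, with $S_0$ a field of any characteristic. Let $R$ be a graded Gorenstein $S$-algebra of codimension $2$, with homogeneous generators $r_0=1,\dots,r_{n-1}$ of degrees $d_i$ and a graded orientation $R\cong\Ext^2_S(R,S(-t))$. Then $R$ arises from a datum with $W$ graded free and with maps
\[
x_i:W\to S(-d_i),\qquad\omega_i:\Lambda^2W\to S(d_i-t)
\]
of degree zero. Conversely, the product and orientation given by such a datum are graded.
\end{theorem}

\begin{proof}
The extension class $up$ is homogeneous, so $W$ is graded and projective, hence graded free. All other choices in the proof above are liftings of homogeneous maps and can be made homogeneous. The converse follows from \eqref{mult}.
\end{proof}

\section{Linear systems and Serre's construction}

Fix $W$ of rank $2n$, a nondegenerate $\omega_0$, and the rows $x_1,\dots,x_{n-1}$. Define the submodule
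\[
\cL(\varphi')=\{\,x\in W^\vee:\ x\wedge\omega_0\in(x_1,\dots,x_{n-1})\,\}\subset W^\vee .
\]
It is found by a single syzygy computation.

\begin{theorem}\label{linear}
Suppose $\depth I''\ge3$. For a first row $x_0$ with $\depth I\ge2$, the following are equivalent:
\begin{itemize}
\item[(i)] $x_0\in\cL(\varphi')$;
\item[(ii)] $\varphi\psi=0$, and $R$ is a Gorenstein algebra with identity $r_0$, oriented by the duality of \eqref{res}.
\end{itemize}
If $\depth I'\ge3$, they are also equivalent to
\begin{itemize}
\item[(iii)] $\varphi\psi=0$, and $R$ is an $A$-algebra with identity $r_0$.
\end{itemize}
If $\depth I'\ge4$, they are equivalent to $\varphi\psi=0$ alone.
\end{theorem}

\begin{proof}
Condition (i) says that $(\star)$ can be solved for $\omega_1,\dots,\omega_{n-1}$. So (i) and (ii) are equivalent by theorem \ref{main}. For (iii) use lemma \ref{assoc}(b).

Now suppose $\varphi\psi=0$. Locally on $D(I)$ the form $\omega_0$ vanishes on $\ker\varphi=\im\psi$, so it lies in $(x_0,\dots,x_{n-1})$. Hence $\xi\wedge x_0\wedge\omega_0=0$ on $D(I)$, and therefore over $A$. If $\depth I'\ge4$, then (S) with $q=3$ gives (i).
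\end{proof}

In particular, if two first rows satisfy (ii), then so does every linear combination of them with $\depth I\ge2$. The next theorem shows that $\cL(\varphi')$ is large. For $\zeta\in\Lambda^nW$ define $y_\zeta\in\ker\varphi'$ by
\[
\mu(y_\zeta)=(\xi\wedge\mu)(\zeta)\qquad(\mu\in W^\vee).
\]
These are the syzygies given by Cramer's rule, as in the Buchsbaum--Rim complex [B-R]. For $y\in\ker\varphi'$ and $\zeta'\in\Lambda^{n-1}W$ we have $y_{\zeta'\wedge y}=\xi(\zeta')\,y$. Thus the $y_\zeta$ include all of $I'\cdot\ker\varphi'$.

\begin{theorem}\label{cramer}
Let $W=A^{2n}$ carry the standard form $\omega_0$, and let $\varphi'=(\alpha'\ \beta')$ satisfy $\alpha'\beta'^t=\beta'\alpha'^t$. Put $x_0=\omega_0(-,y_\zeta)$ for any $\zeta\in\Lambda^nW$. Then $x_0\in\cL(\varphi')$. If $\depth I\ge2$, then $R$ is a Gorenstein algebra of codimension $2$, whatever its degree.
\end{theorem}

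\begin{proof}
The hypotheses give $\varphi\psi=0$. Consider the universal case. Let $A_0$ be the polynomial ring over $\mathbb{Z}$ in the entries of $\varphi'$ and the coordinates of $\zeta$, modulo the $\binom{n-1}{2}$ equations $\alpha'\beta'^t=\beta'\alpha'^t$.

Over any field, a solution $\varphi'$ of rank $r$ amounts to an isotropic subspace of dimension $r$ together with $n-1$ vectors spanning it. These solutions form a variety of dimension
\[
d_r=r(2n-r)-\tbinom r2+r(n-1).
\]
We have $d_{n-1}=2n(n-1)-\binom{n-1}{2}$, and $d_r-d_{r-1}=3(n-r)+1\ge4$ for $r\le n-1$. So the fibres of $A_0$ over $\mathbb{Z}$ are complete intersections of the expected dimension, $A_0$ is flat over $\mathbb{Z}$, and $V(I')$ has codimension at least $4$ in each fibre.

On $D(I')$ the map $\zeta\mapsto y_\zeta$ is onto the bundle $\ker\varphi'$ of rank $n+1$. There $\varphi$ drops rank exactly when $y_\zeta$ lies in the subbundle of rank $n-1$ spanned by the other columns of $\psi$. This has codimension $2$. Hence $\depth I\ge2$ and $\depth I'\ge4$, in each fibre and so in $A_0$.

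By theorem \ref{linear} there is a datum over $A_0$ with these rows, and its product is associative. Specializing $(\star)$ to $A$ shows that $x_0\in\cL(\varphi')$. If $\depth I\ge2$ in $A$, we get a datum over $A$. By \eqref{mult} its product is the base change of the universal one, so it is associative.
\end{proof}

We turn to the global case. Let $X$ be a scheme projective over a Noetherian ring, and let $N$ be a line bundle on $X$. A \emph{global datum} consists of vector bundles $V$ and $W$ of ranks $n$ and $2n$, a nowhere vanishing section $e$ of $V$, and maps
\[
\varphi:W\to V,\qquad\omega:V\otimes\Lambda^2W\to N .
\]
We require that $\omega_e$ be nondegenerate, that $I_n(\varphi)$ have depth at least $2$ locally, and that
\[
\omega_{\varphi w_1}(w_2,w_3)+\omega_{\varphi w_2}(w_3,w_1)+\omega_{\varphi w_3}(w_1,w_2)=0 .
\]
In a local basis of $V$ that begins with $e$, this is $(\star)$. The constructions of theorem \ref{main}(a) do not depend on the basis. They give a resolution
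\[
0\longrightarrow V^\vee\otimes N\longrightarrow W\longrightarrow V\longrightarrow\cR\longrightarrow0,
\]
a product on $\cR$, and an orientation $u:\cR\to\mathcal{E}xt^2(\cR,N)$. For $n=1$ the resolution is the Koszul complex of a section of a rank $2$ bundle.

Let $\cR$ be any coherent sheaf that is locally perfect of codimension $2$. Its lower $\mathcal{E}xt$ sheaves vanish, so $\Ext^2(\cR,F)=H^0(\mathcal{E}xt^2(\cR,F))$ for every vector bundle $F$. If $\cR$ has a product and an orientation $u$, we can pull $u(1)$ back along $\cO_X\to\cR$ and obtain a class
\[
o(u)\in H^2(X,N).
\]

\begin{theorem}\label{serre}
Let $\cR$ be a sheaf of Gorenstein algebras of codimension $2$ on $X$, with orientation $u:\cR\to\mathcal{E}xt^2(\cR,N)$. Then $(\cR,u)$ arises from a global datum if and only if $o(u)=0$. In that case one can take $V=\cO_Xe\oplus\cO_X(-d)^{n-1}$, where $\cO_X(1)$ is very ample and $d\gg0$.
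\end{theorem}

\begin{proof}
Given a global datum, $u(1)$ is represented by the map from the resolution to $N[2]$ that evaluates $V^\vee\otimes N$ at $e$. The map $\cO_X\to\cR$ is represented by $e:\cO_X\to V$. The composite of these chain maps is zero, so $o(u)=0$.

Conversely, suppose $o(u)=0$. Choose $d$ so large that
\begin{itemize}
\item $\cR(d)$ is globally generated,
\item $H^0(\cO_X(d))\otimes H^0(\cR(d))\to H^0(\cR(2d))$ is onto,
\item $H^i(N(jd))=0$ for $i>0$ and $j=1,2,3$.
\end{itemize}
The identity and a finite set of generators of $H^0(\cR(d))$ give a surjection $p:V=\cO_Xe\oplus\cO_X(-d)^{n-1}\to\cR$. Let $K$ be its kernel. By the second condition, the product of $\cR$ has a global lift to $V$.

View $up$ as an element of the middle group in the exact sequence
\[
\Ext^1(K,V^\vee\otimes N)\to\Ext^2(\cR,V^\vee\otimes N)\to H^2(V^\vee\otimes V^\vee\otimes N).
\]
The last group is $H^2(N)$, and the image of $up$ in it is $o(u)=0$. So $up$ comes from an extension $0\to V^\vee\otimes N\to W\to K\to0$. On an affine open set where $\cO_X(1)$ and $N$ are trivial, this is the adapted resolution. In particular $W$ is a vector bundle of rank $2n$.

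By lemma \ref{adapted}(i), the local solutions $\omega$ of \eqref{mult} form a torsor under $V^\vee\otimes\Lambda^2V^\vee\otimes N$. This bundle is a sum of copies of $N(d)$, $N(2d)$ and $N(3d)$, so its $H^1$ vanishes and there is a global solution. By lemma \ref{adapted}(ii), the left side of $(\star)$ is the pullback of a section of $\Lambda^3V^\vee\otimes N$. The wedge map $V^\vee\otimes\Lambda^2V^\vee\to\Lambda^3V^\vee$ is a split surjection, since $V$ is a sum of line bundles. We can therefore change $\omega$ within the torsor so that $(\star)$ holds. Finally, $\omega_e$ is nondegenerate by lemma \ref{adapted}(ii).
\end{proof}

\begin{remark}
Fix $W$, $\omega_e$ and $\varphi'$ in a datum given by theorem \ref{serre}, suppose that the degree is at most $2$, and put $Q=\coker\varphi'^\vee$. By theorem \ref{linear}, the first rows that give Gorenstein algebras, oriented by the duality, are characterized locally by membership in the kernel of the linear map
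\[
H^0(W^\vee)\longrightarrow H^0(\Lambda^3Q\otimes N),\qquad x\longmapsto x\wedge\omega_e ,
\]
together with $\depth I\ge2$. In the birational case the local algebra structures are unique, so they glue. Thus every birational $\cR$ with $o(u)=0$ belongs to a linear system of sheaves of algebras.

On $\mathbb{P}^r$ over a field, with $r\ge3$, the obstruction always vanishes. Theorem \ref{serre} then applies to every finite morphism $f:Y\to\mathbb{P}^r$ with $Y$ Cohen--Macaulay of pure dimension $r-2$ and $\omega_Y\cong f^*\cO(a)$. Here $\cR=f_*\cO_Y$ and $N=\cO(-r-1-a)$.
\end{remark}

\section{Why the conditions cannot be simplified}

In this section $k$ is any field. First, the rank condition of codimension $1$ cannot replace \eqref{div} or $(\star)$.

\begin{proposition}
Over $k[[s,t,z]]$ there is a birational module with a symmetric resolution and $I_{n-1}(\varphi)=I'$ that is not an algebra with identity $r_0$.
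\end{proposition}

\begin{proof}
Take
\[
\varphi=\begin{pmatrix}0&-s^2&-t^2-z&st\\ s^2&st&t^2&z\end{pmatrix}.
\]
The first column of $\psi$ is $y=(t^2+z,\,-st,\,0,\,-s^2)^t$. The second row of $\varphi$ annihilates it, so $\varphi\psi=0$. The minors $s^4$ and $-(t^2+z)z-st^3$ are coprime, so $\depth I\ge2$. Also $I_1(\varphi)=I'=(s^2,st,t^2,z)$, which has depth $3$.

In any combination of Koszul relations on the second row, the second entry lies in $(s^2,t^2,z)$. This fails for $y$, and remark \ref{koszul} applies.
\end{proof}

Next, the bound on the degree in theorem \ref{main}(d) is sharp, even if one is allowed to change the product, its identity and the orientation.

\begin{proposition}
There is a datum over a regular local ring whose module has degree $3$ and admits no structure of Gorenstein algebra.
\end{proposition}

\begin{proof}
Write $P=k[[s,t]]=B\oplus L$ as the sum of its even and odd parts. Then $B=A/(z,ac-b^2)$ with $A=k[[a,b,c,z]]$, and $\Ext^2_A(-,A)\cong\Hom_B(-,B)$ on $B$-modules. The module $R=B\oplus L\oplus L$ is perfect of codimension $2$ over $A$ and has rank $3$ over $B$.

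Multiplication $L\times L\to B$ is a perfect pairing, because it is so on the punctured spectrum and $L$ is reflexive. For $l,l'\in L\oplus L$ put $\langle l,l'\rangle=l_1l_1'+l_2l_2'$, and define a product on $R$ by
\[
(f,l)(f',l')=(ff'+\langle l,l'\rangle,\ fl'+f'l).
\]
Let $\eta:R\to B$ be the projection. The pairing $\eta(rr')$ is perfect, and $\eta((rr')r'')$ is symmetric in its three arguments. So $r\mapsto\eta(r\,\cdot\,)$ is an orientation, and $R$ comes from a datum by theorem \ref{main}(b).

Suppose that $R$ had some Gorenstein algebra structure. It would come with a map $\eta':R\to B$ for which $\eta'(rr')$ is perfect. Let $\tilde R$ be the double dual of $R\otimes_BP$ over $P$, graded by $\mathbb{Z}/2$ with $R$ in even degree. Multiplication identifies the double dual of $L\otimes_BP$ with $P$ and reverses parity. So $\tilde R$ is free on one even and two odd generators.

The algebra structure and $\eta'$ extend to $\tilde R$ and respect the grading. The extended pairing is perfect on the punctured spectrum of $P$, so its determinant is a unit. Hence $\tilde R/(s,t)\tilde R$ is an associative graded algebra $k\oplus E$, with $E$ odd of dimension $2$, whose product $q:E\times E\to k$ is nondegenerate. Associativity gives $q(v,v')v''=q(v',v'')v$. Taking $v''$ independent of $v$ shows that $q=0$, a contradiction.
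\end{proof}

Finally, one may ask whether $(\star)$ can be solved once and for all in terms of free parameters. For $n=1$ it is empty. For $n=2$, multiplication by $\omega_0$ is an isomorphism $W^\vee\to\Lambda^3W^\vee$, so $(\star)$ just expresses $x_0$ in terms of arbitrary $x_1$ and $\omega_1$. This does not continue.

\begin{proposition}
For each $n\ge3$ there is a Gorenstein algebra of codimension $2$ with $n$ generators, over a complete local $k$-algebra, that is not a base change of any Gorenstein algebra of codimension $2$ over a smooth $k$-algebra. It can be chosen to satisfy $(\heartsuit)$.
\end{proposition}

\begin{proof}
Let $(A,\fm)$ be the completion at the origin of $A_0\otimes k$, with $A_0$ as in the proof of theorem \ref{cramer}, and let $R$ be the algebra constructed there. It satisfies $(\heartsuit)$ and needs exactly $n$ generators. Write $A=P/J$, where $(P,\mathfrak n)$ is the power series ring in the given variables. Then $J\subset\mathfrak n^2$.

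Suppose $R\cong R_1\otimes_{A_1}A$, where $A_1\to A$ is a map of $k$-algebras, $A_1$ is smooth, and $R_1$ is a Gorenstein $A_1$-algebra of codimension $2$. Localize $A_1$ at the contraction of $\fm$. Then $R_1$ has $n$ generators, the first of which is $1$. By theorem \ref{main} it has a symmetric resolution with an $n\times2n$ matrix $\varphi_1$.

Both $\varphi_1'\otimes A$ and $\varphi'$ present $R/A\cdot1$ on $n-1$ generators, so their entries generate the same ideal. Therefore the $2n(n-1)$ entries of $\varphi_1'$ have linearly independent images in $\fm/\fm^2=\mathfrak n/\mathfrak n^2$. By smoothness, the map $A_1\to P/\mathfrak n^2$ lifts to $P/\mathfrak n^3$. As $n\ge3$, the matrix $\varphi_1'$ has at least two rows, and they are orthogonal for the symplectic form. This gives a nontrivial quadratic relation among independent linear forms in $\mathfrak n^2/\mathfrak n^3=\mathrm{Sym}^2(\mathfrak n/\mathfrak n^2)$, which is impossible.
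\end{proof}

\begin{center}\bfseries References\end{center}
\small
\begin{itemize}
\item[{[B\"o]}] C. B\"ohning: \emph{L. Szpiro's conjecture on Gorenstein algebras in codimension 2}, arXiv:math/0402370

\item[{[B-E]}] D. Buchsbaum, D. Eisenbud: \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), pp. 447--485

\item[{[B-R]}] D. Buchsbaum, D. S. Rim: \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. 111 (1964), pp. 197--224

\item[{[Cat]}] F. Catanese: \emph{Commutative algebra methods and equations of regular surfaces}, Algebraic Geometry, Bucharest 1982, Springer LNM 1056 (1984), pp. 68--111

\item[{[E-P-W]}] D. Eisenbud, S. Popescu, C. Walter: \emph{Lagrangian subbundles and codimension 3 subcanonical subschemes}, Duke Math. J. 107 (2001), pp. 427--467

\item[{[E-U]}] D. Eisenbud, B. Ulrich: \emph{Modules that are finite birational algebras}, Illinois J. Math. 41 (1997), pp. 10--15

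\item[{[Gra]}] M. Grassi: \emph{Koszul modules and Gorenstein algebras}, J. Algebra 180 (1996), pp. 918--953

\item[{[dJ-vS]}] T. de Jong, D. van Straten: \emph{Deformations of the normalization of hypersurfaces}, Math. Ann. 288 (1990), pp. 527--547

\item[{[K-U]}] S. Kleiman, B. Ulrich: \emph{Gorenstein algebras, symmetric matrices, self-linked ideals, and symbolic powers}, Trans. Amer. Math. Soc. 349 (1997), pp. 4973--5000

\item[{[M-P]}] D. Mond, R. Pellikaan: \emph{Fitting ideals and multiple points of analytic mappings}, Springer LNM 1414 (1989), pp. 107--161

\item[{[Sa]}] K. Saito: \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26, no. 2 (1976), pp. 165--170

\item[{[Se]}] J.-P. Serre: \emph{Sur les modules projectifs}, S\'eminaire Dubreil--Pisot 14 (1960/61), expos\'e 2

\item[{[St]}] I. Stenger: \emph{A structure result for Gorenstein algebras of odd codimension}, arXiv:1910.00516
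\end{itemize}

\end{document}
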